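\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title[Banach spaces with the Beckman--Quarles property]
{Infinite dimensional Banach spaces with the Beckman--Quarles property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A normed space has the Beckman--Quarles property if every map of the space into itself which preserves distance one is an affine isometry. We show that some infinite dimensional Banach spaces have this property, among them the Bergman space $A^1$ and Terenzi's renorming of $\ell_1$. No continuity, injectivity or surjectivity of the map is assumed. For these target spaces we also solve Aleksandrov's problem of conservative distances with any nonzero Banach space as the domain: one conserved distance forces an isometry exactly when the domain is infinite dimensional.
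\end{abstract}

\maketitle

\section{Introduction}

Let $E$ and $X$ be real normed spaces. A map $f:E\to X$ \emph{preserves distance one} if $\|f(y)-f(z)\|=1$ whenever $\|y-z\|=1$. We say that $X$ has the \emph{Beckman--Quarles property} if every such map from $X$ into $X$ is an affine isometry (not necessarily onto).

Beckman and Quarles (\cite{bq}) proved that $\ell_2^n$ has this property for $2\leq n<\infty$. Aleksandrov (\cite{aleksandrov}) asked for which spaces the conservation of a single distance forces a map to be an isometry. This is known as the problem of conservative distances (see \cite{rs, geher} and, for a recent account, \cite{bt}). Geh\'er (\cite{geher}) obtained a positive answer for all strictly convex planes.

In infinite dimensions there is a simple obstruction, which Beckman and Quarles noticed in the Hilbert space. Suppose that $X$ is separable and contains an infinite equilateral set, that is, after scaling, a sequence of points at mutual distances one. Split $X$ into countably many pieces of diameter less than one and send the $n$-th piece to the $n$-th point. This map preserves distance one and is not an isometry. By theorems of Mercourakis and Vassiliadis (\cite{mv}) and of Freeman, Odell, Sari and Schlumprecht (\cite{foss}), the obstruction is present in every separable infinite dimensional Banach space which contains $c_0$ or is uniformly smooth.

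Accordingly, the positive results in infinite dimensions require more of the map. Benz and Berens (\cite{bb}) impose a condition on a second distance, and Rassias and \v{S}emrl (\cite{rs}) treat surjections which preserve distance one in both directions. As far as we know, the most basic infinite dimensional case of Aleksandrov's problem has been open: does \emph{any} infinite dimensional normed space have the Beckman--Quarles property? We show that the answer is yes.

Our starting point is the method by which Terenzi (\cite{terenzi}) and Koszmider and Wark (\cite{kw}) obtained spaces without infinite equilateral sets. In \cite{kw} the space $\ell_1([0,1])$ is renormed by
$$\|x\|_T=\|x\|_1+\|Tx\|,$$
where $T$ is a compact injective operator into a strictly convex space. Terenzi's norm on $\ell_1$ is given by the same formula with $Tx=(2^{-i/2}x(i))_{i\in\N}\in\ell_2$. The proof in \cite{kw} passes to a pointwise limit of a supposed equilateral sequence. The $\ell_1$-norm becomes additive in the limit, which produces an equality in the triangle inequality, and strict convexity turns this equality into a contradiction. We use the same mechanism to produce equations for an unknown map.

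Call a Banach space $X$ \emph{asymptotically additive} if every bounded sequence in $X$ has a subsequence $(x_n)$ for which there is $c\in X$ such that
\begin{equation}\label{additive}
\lim_{n\to\infty}\big(\|x-x_n\|-\|c-x_n\|\big)=\|x-c\|\quad\text{for every }x\in X.
\end{equation}
This is an abstract form of the formula $(*)$ in the proof of Theorem 1 of \cite{kw}. The identity itself is classical; compare the Brezis--Lieb lemma (\cite{bl}) and the property $(m_1^*)$ of Kalton and Werner (\cite{kalton-werner}). Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a separable, strictly convex and asymptotically additive Banach space and let $E$ be an infinite dimensional strictly convex normed space. Then every map $f:E\to X$ which preserves distance one is an affine isometry.
\end{theorem}

The hypotheses on $X$ hold for Terenzi's space. They also hold for the Bergman space $A^1(\D)$ of area integrable holomorphic functions on the unit disc, in its usual norm (Lemma \ref{examples}). This gives:

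\begin{corollary}\label{existence}
There are infinite dimensional Banach spaces with the Beckman--Quarles property. Terenzi's renorming of $\ell_1$, the space $A^1(\D)$ and all their infinite dimensional subspaces have this property.
\end{corollary}

The spaces in question have no infinite equilateral sequences, so the argument of \cite{kw} needs another input. It turns out to be enough to have a set whose unit distance graph has infinite chromatic number (Lemma \ref{centre}). Most of the work goes into finding such sets in prescribed positions (Lemmas \ref{spheres} and \ref{borsuk}). The first of these lemmas is related to Lov\'asz's work on the chromatic numbers of Euclidean spheres (\cite{lovasz}). We use the shift graphs and the Borsuk graphs of Erd\H{o}s and Hajnal (see \cite{eh, matousek}). The idea of realizing a Euclidean configuration exactly in a normed space by combining Dvoretzky's theorem with a topological argument is due to Brass and Dekster (\cite{brass, dekster}; see also \cite{shkarin}).

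Theorem \ref{main} is proved in Section 3. In Section 4 we remove the strict convexity of the domain when the domain is complete. This answers Aleksandrov's question for all Banach spaces mapped into our targets.

\begin{theorem}\label{general}
Let $X$ be an infinite dimensional, separable, strictly convex and asymptotically additive Banach space and let $E\neq\{0\}$ be a Banach space. Then all maps $f:E\to X$ which preserve distance one are affine isometries if and only if $E$ is infinite dimensional.
\end{theorem}

In particular, an infinite dimensional Banach space can be mapped into $A^1(\D)$ with distance one preserved only if it is linearly isometric to a subspace of $A^1(\D)$.

We do not characterize the spaces with the Beckman--Quarles property. The absence of infinite equilateral sets is not sufficient (Remark \ref{not-enough}), and we do not know if it becomes sufficient for infinite dimensional strictly convex spaces. Our proof also does not cover the nonseparable spaces of \cite{kw}, where the operator $T$ need not respect pointwise limits.

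\section{Preliminaries and notation}

Scalars are real, and complex spaces are regarded as real ones. We write $S_E$ for the unit sphere of $E$ and $|\cdot|$ for the norm of a Hilbert space, and we consider $\ell_2^n$ as a subspace of $\ell_2^{n+1}$. A norm is strictly convex if the equality $\|x+y\|=\|x\|+\|y\|$ holds for nonzero $x,y$ only when $x$ is a positive multiple of $y$.

A colouring of the vertices of a graph is proper if adjacent vertices get different colours. A subset $D$ of a normed space is considered as a graph in which two points are adjacent when their distance is one. We write $\chi(D)>m$ if this graph has no proper colouring with $m$ colours, and $\chi(D)=\infty$ if $\chi(D)>m$ for all $m\in\N$.

Besides the finite Ramsey theorem, Sections 2 and 3 use the following classical results.
\begin{itemize}
\item (Dvoretzky; see \cite{ms}.) If $E$ is an infinite dimensional normed space, $N\in\N$ and $\varepsilon>0$, then there is a linear $J:\ell_2^N\to E$ with $|y|\leq\|Jy\|\leq(1+\varepsilon)|y|$ for all $y$.
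\item (Milman; see \cite{ms}.) Given $n\in\N$ and $L,\varepsilon>0$, if $N$ is large enough, then every $L$-Lipschitz real function on the unit sphere of $\ell_2^N$ has oscillation at most $\varepsilon$ on the unit sphere of some $n$-dimensional subspace.
\item (Poincar\'e--Miranda; see \cite{kulpa}.) Let $g_1,\dots,g_d$ be continuous real functions on a box $\prod_{i\leq d}[-a_i,a_i]$. If $g_i\leq0$ on the face $\xi_i=-a_i$ and $g_i\geq0$ on the face $\xi_i=a_i$ for each $i$, then these functions have a common zero.
\item (Lyusternik--Shnirel'man; see \cite{matousek}.) If the unit sphere of an $m$-dimensional normed space is covered by $m$ closed sets, then one of them contains a pair $y,-y$.
\end{itemize}

\begin{lemma}\label{examples}
The following Banach spaces are separable, strictly convex and asymptotically additive:
\begin{enumerate}[(a)]
\item $(\ell_1,\|\ \|_T)$, where $T$ is a bounded injective operator from $\ell_1$ into a strictly convex space and $\|Te_i\|\to0$ for the unit vectors $e_i$;
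\item the space $A^1(\Omega)$ of Lebesgue integrable holomorphic functions on a connected open set $\Omega\subseteq\C^d$, with the $L_1$-norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Separability is clear. Suppose that $x,c,x_n\in L_1(\mu)$ and $x_n\to c$ pointwise. The functions $|x-x_n|-|c-x_n|$ converge pointwise to $|x-c|$ and are dominated by it in absolute value. So \eqref{additive} holds for the norm of $L_1(\mu)$.

(a) A bounded sequence has a subsequence $(x_n)$ converging pointwise to some $c\in\ell_1$. Then
$$\|T(x_n-c)\|\leq\sum_i|x_n(i)-c(i)|\,\|Te_i\|\to0,$$
so \eqref{additive} holds for both summands of $\|\ \|_T$. If $\|x+y\|_T=\|x\|_T+\|y\|_T$ for nonzero $x,y$, then $\|Tx+Ty\|=\|Tx\|+\|Ty\|$. Hence $Tx=\lambda Ty$ for some $\lambda>0$, and $x=\lambda y$ (this is Lemma 4 of \cite{kw}).

(b) A bounded sequence is locally uniformly bounded by the mean value property. By Montel's theorem a subsequence converges pointwise to a holomorphic function, which is integrable by Fatou's lemma. This gives \eqref{additive}. If $\|x+y\|_1=\|x\|_1+\|y\|_1$ for nonzero $x,y$, then $|x+y|=|x|+|y|$ on $\Omega$. On a ball where $y$ has no zeros the holomorphic function $x/y$ is therefore nonnegative, and so it is a constant $\lambda$. By the identity theorem $x=\lambda y$ on $\Omega$.
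\end{proof}

The next lemma is a standard relative form of Dvoretzky's theorem.

\begin{lemma}\label{type}
Let $E$ be a separable infinite dimensional normed space. There are linear maps $J_n:\ell_2^n\to E$ with $\|J_n\|\leq2$ and a seminorm $\varphi$ on $E\times\R$ such that
$$\varphi(v,0)=\|v\|,\qquad\varphi(0,s)=|s|,\qquad\varphi(v,-s)=\varphi(v,s),$$
and for every compact $K\subseteq E$ and every $L>0$
\begin{equation}\label{limit}
\lim_{n\to\infty}\ \sup\Big\{\big|\,\|v+J_ny\|-\varphi(v,|y|)\big| : v\in K,\ y\in\ell_2^n,\ |y|\leq L\Big\}=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\{(v_i,s_i):i\in\N\}$ be dense in $E\times\R$. Given $n$, apply Dvoretzky's theorem with a large $N$ and then Milman's theorem $n$ times. We obtain $J_n:\ell_2^n\to E$ such that $|y|\leq\|J_ny\|\leq(1+1/n)|y|$ and such that for $i\leq n$ the function $y\mapsto\|v_i+s_iJ_ny\|$ has oscillation at most $1/n$ on the unit sphere. These properties survive if we pass to a subsequence $(J_{n_k})$ and restrict $J_{n_k}$ to $\ell_2^k$. So we may assume that $\|v_i+s_iJ_ne_1\|$ converges for each $i$.

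The functions $(v,s)\mapsto\|v+sJ_ny\|$ with $|y|=1$ are seminorms bounded by $\|v\|+2|s|$, hence they are equicontinuous. It follows that they converge to a seminorm $\varphi$, uniformly in $y$ and uniformly on compact subsets of $E\times\R$. Replacing $y$ by $-y$ shows that $\varphi$ is even in $s$. The other properties are immediate.
\end{proof}

Let $\psi$ be either of the functions $s\mapsto\varphi(v,s)$ and $t\mapsto\varphi(tv,s)$. It is even and convex, and so nondecreasing on $[0,\infty)$. In particular $\varphi(v,s)\geq|s|$. Convexity also gives, for $a,b\geq0$:
\begin{equation}\label{sign}
\text{if }\psi(a)>\psi(0),\text{ then }\psi(b)-\psi(a)\text{ has the sign of }b-a.
\end{equation}

\begin{lemma}\label{gram}
Let $(y_p)_{p\in V}$ be a finite linearly independent family in a Hilbert space and let $\varepsilon>0$ be small enough. To each system $\xi$ of numbers $\xi_p,\ \xi_{pq}=\xi_{qp}\in[-\varepsilon,\varepsilon]$, where $p,q\in V$ are distinct, one can assign vectors $y_p(\xi)\in\ell_2^{|V|}$, depending continuously on $\xi$, such that
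$$|y_p(\xi)|=|y_p|+\xi_p,\qquad|y_p(\xi)-y_q(\xi)|=|y_p-y_q|+\xi_{pq}.$$
\end{lemma}

\begin{proof}
By polarization the required lengths determine a symmetric matrix of inner products. It depends continuously on $\xi$ and is positive definite for $\xi=0$, hence for all small $\xi$. Take the columns of its positive square root.
\end{proof}

When we apply this lemma, the coordinates of $\xi$ which are not mentioned are set to zero.

\section{Proof of the main result}

We begin with the argument of Terenzi and of Koszmider and Wark, in a form which does not need an equilateral sequence. This is the only place where the hypotheses on $X$ enter the proof of Theorem \ref{main}.

\begin{lemma}\label{centre}
Let $X$ be as in Theorem \ref{main}, let $E$ be a normed space and let $f:E\to X$ preserve distance one. Suppose that $D\subseteq E$ and $\chi(D)=\infty$. Then the set
$$Z(D)=\{x\in X:\|x-f(y)\|\leq1\text{ for all }y\in D\}$$
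has diameter at most one, and all pairs of its points at distance one have the same midpoint.
\end{lemma}

\begin{proof}
We may assume that $Z(D)\neq\emptyset$, so $f[D]$ is bounded. Let $\{d_i:i\in\N\}$ be dense in $X$. Given $n$, split $D$ into finitely many sets on each of which the functions $y\mapsto\|d_i-f(y)\|$, $i\leq n$, have oscillation at most $1/n$. As $\chi(D)=\infty$, one of these sets contains points $y_n,y_n'$ at distance one. By density
$$\lim_{n\to\infty}\big(\|x-f(y_n)\|-\|x-f(y_n')\|\big)=0\quad\text{for every }x\in X.$$
Pass to a subsequence such that \eqref{additive} holds for $x_n=f(y_n)$ and some $c\in X$, and such that $\|c-f(y_n)\|$ has a limit $a$. Then $\|c-f(y_n')\|\to a$ as well. Since $\|f(y_n)-f(y_n')\|=1$, we have $a\geq1/2$. So for $x\in Z(D)$
$$\|x-c\|=\lim_{n\to\infty}\|x-f(y_n)\|-a\leq1/2.$$
This bounds the diameter. If $x,x'\in Z(D)$ and $\|x-x'\|=1$, then $x-c$ and $c-x'$ both have norm $1/2$ and their sum has norm one. By strict convexity they are equal, that is, $c=(x+x')/2$.
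\end{proof}

In the next two lemmas $E$ is a separable infinite dimensional normed space, and $J_n$ and $\varphi$ are as in Lemma \ref{type}.

\begin{lemma}\label{spheres}
Suppose that $h\in E\setminus\{0\}$ and $\varphi(h,1/2)<R\leq1$. Then the set
$$\Sigma=\{z\in E:\|z-h\|=\|z+h\|=R\}$$
satisfies $\chi(\Sigma)=\infty$.
\end{lemma}

\begin{proof}
We have $1/2\leq\varphi(h,1/2)<R\leq\varphi(h,R)$, so there is $\rho\in(1/2,R]$ with $\varphi(h,\rho)=R$. By \eqref{sign},
\begin{equation}\label{rho}
\varphi(h,s)-R\text{ has the sign of }s-\rho\text{ for }s\geq0.
\end{equation}

Put $M=1+6/\|h\|$. For $\|w\|\leq3$ and $|t|\leq M$ define
\begin{align*}
A(w,t)&=\|w+(t+1)h\|-\|w+(t-1)h\|,\\
B(w)&=\min_{|\tau|\leq M}\max\big\{\|w+(\tau+1)h\|,\ \|w+(\tau-1)h\|\big\}.
\end{align*}
Both functions are continuous. The convex function $g(\tau)=\|w+\tau h\|$ satisfies $g(\tau)\geq3\geq g(0)$ for $|\tau|\geq M-1$. Hence
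\begin{equation}\label{faces}
A(w,-M)\leq0\leq A(w,M).
\end{equation}
If $g(t-1)=g(t+1)$, then outside $(t-1,t+1)$ the function $g$ is at least this common value. So the minimum defining $B(w)$ is attained at $\tau=t$, and
\begin{equation}\label{member}
A(w,t)=0\text{ and }B(w)=R\quad\text{imply}\quad w+th\in\Sigma.
\end{equation}
Since $\max\{|\tau+1|,|\tau-1|\}=1+|\tau|$, it follows from \eqref{limit} that
\begin{equation}\label{Blimit}
B(J_ny)-\varphi(h,|y|)\to0\quad\text{uniformly for }|y|\leq3/2.
\end{equation}

Suppose that $\Sigma$ has a proper colouring with $r$ colours. Fix $k\geq2$ such that $k/(4k-2)<\rho^2$. Let $G$ be the shift graph whose vertex set $V$ consists of the increasing $k$-tuples from $\{1,\dots,N\}$, and whose edges join $(n_1,\dots,n_k)$ to $(n_2,\dots,n_{k+1})$ for $n_1<\dots<n_{k+1}$. By Ramsey's theorem we can fix $N$ so large that $G$ has no proper colouring with $r\lceil4M\rceil$ colours. We will construct such a colouring.

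First we place $G$ on a Euclidean sphere. Take an orthonormal system consisting of $e_0,\dots,e_N$ and of vectors $e_p'$ for $p\in V$. For $p=(n_1,\dots,n_k)$ let
$$y_p=\alpha\sum_{i=1}^k(-1)^ie_{n_i}+\beta e_p'+\gamma e_0.$$
Then $|y_p|^2=k\alpha^2+\beta^2+\gamma^2$, and $|y_p-y_q|^2=(4k-2)\alpha^2+2\beta^2$ for every edge $pq$. By the choice of $k$ we can select a small $\beta>0$ and then $\alpha$ and $\gamma$ so that
$$|y_p|=\rho\ \text{ for every vertex }p,\qquad|y_p-y_q|=1\ \text{ for every edge }pq.$$
The $y_p$ are linearly independent because $\beta\neq0$. Let $\varepsilon\leq1/2$ and $y_p(\xi)$ be given by Lemma \ref{gram}.

Next we choose $\theta>0$ such that
\begin{equation}\label{theta}
\varphi(\tau h,1-\varepsilon)<1<\varphi(\tau h,1+\varepsilon)\quad\text{for }|\tau|\leq\theta.
\end{equation}
The second inequality holds for every $\tau$. If $\rho<R$, we take any $\theta$ with $\theta\|h\|<\varepsilon$. If $\rho=R$, then $\varphi(h,\rho)=\varphi(0,\rho)$, so by monotonicity and homogeneity $\varphi(\tau h,s)=s$ whenever $|\tau|\leq s/\rho$. In this case we can and do take $\theta=1/2$. Let $\kappa(\tau)$ be the point of $[-\theta,\theta]$ nearest to $\tau$.

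For $n\geq|V|$ write $w_p=J_ny_p(\xi)$ and note that $\|w_p\|\leq3$. Consider the following variables, indexed by the vertices $p$ and the edges $pq$, each paired with a continuous function of all the variables:
\begin{align*}
t_p&\in[-M,M] &&\text{with}&& A(w_p,t_p),\\
\xi_p&\in[-\varepsilon,\varepsilon] &&\text{with}&& B(w_p)-R,\\
\xi_{pq}&\in[-\varepsilon,\varepsilon] &&\text{with}&& \|w_p-w_q+\kappa(t_p-t_q)h\|-1.
\end{align*}
For all large $n$ the hypotheses of the Poincar\'e--Miranda theorem are satisfied. For the first line this is \eqref{faces}, for the second it follows from \eqref{rho} and \eqref{Blimit}, and for the third from \eqref{limit} and \eqref{theta}. Choose a common zero $(t^n,\xi^n)$ and, with $w_p$ evaluated at this zero, put $z_p^n=w_p+t_p^nh$. By \eqref{member} these points belong to $\Sigma$, and
\begin{equation}\label{edge}
\|z_p^n-z_q^n\|=1\quad\text{for every edge }pq\text{ with }|t_p^n-t_q^n|\leq\theta.
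\end{equation}

If $\rho<R$, then $t^n\to0$. Indeed, let $(t,\xi)$ be a cluster point of the sequence $(t^n,\xi^n)$. By \eqref{Blimit} we have $\varphi(h,\rho+\xi_p)=R$, so $\xi_p=0$ by \eqref{rho}. As $z_p^n\in\Sigma$, \eqref{limit} now gives $\varphi((1+|t_p|)h,\rho)=R$. But $\varphi(h,\rho)=R>\varphi(0,\rho)$, so $t_p=0$ by \eqref{sign}. In this case fix $n$ so large that $|t_p^n-t_q^n|\leq\theta$ for all $p,q$. If $\rho=R$, fix any large $n$.

Split $[-M,M]$ into $\lceil4M\rceil$ intervals of length at most $1/2$. Colour $p\in V$ by the colour of $z_p^n$ together with the interval containing $t_p^n$. If the ends of an edge $pq$ had the same colour, then in either case $|t_p^n-t_q^n|\leq\theta$, and by \eqref{edge} two points of $\Sigma$ at distance one would have the same colour. So the colouring of $G$ is proper, contrary to the choice of $N$.
\end{proof}

\begin{lemma}\label{borsuk}
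Suppose that $\varphi(v,s)=\|v\|+|s|$ for all $v$ and $s$. Let $F\subseteq E$ be a subspace of dimension $m\geq1$ and let $0<\eta\leq1$. Then the set
$$D=\{z\in E:\operatorname{dist}(z,\tfrac12S_F)\leq\eta\}$$
satisfies $\chi(D)>m$.
\end{lemma}

\begin{proof}
Put $s=\eta/4$ and choose $\delta\in(0,1)$ such that
\begin{equation}\label{delta}
5^m(2s\delta+\delta^2/2)<2s^2.
\end{equation}
Let $V$ be a maximal subset of $S_F$ with mutual distances at least $\delta$. Let $G$ be the finite graph on $V$ in which $pq$ is an edge when $\|p+q\|\leq2\delta$.

The graph $G$ has no proper colouring with $m$ colours. Indeed, the closed $\delta$-neighbourhoods of the colour classes cover $S_F$, so by the Lyusternik--Shnirel'man theorem one of them contains a pair $y,-y\in S_F$, and then this class contains an edge. Moreover, each vertex $p$ has at most $5^m$ neighbours, since the open balls of $F$ of radius $\delta/2$ around them are disjoint and lie in the ball of radius $5\delta/2$ around $-p$.

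For an edge $pq$ we have $2-2\delta\leq\|p-q\|\leq2$, so the number
$$l_{pq}=1-(\tfrac12-s)\|p-q\|$$
belongs to $[2s,2s+\delta]$. Consider the symmetric $V\times V$ matrix which has $2s^2$ on the diagonal, $2s^2-l_{pq}^2/2$ at the edges and zeros elsewhere. The entries at the edges have absolute value at most $2s\delta+\delta^2/2$. By \eqref{delta} the matrix is strictly diagonally dominant, hence positive definite. It is therefore the Gram matrix of linearly independent vectors $y_p$, and these satisfy $|y_p|=\sqrt2s$ and $|y_p-y_q|=l_{pq}$ for every edge $pq$.

Apply Lemma \ref{gram}, varying only the coordinates $\xi_{pq}$ indexed by the edges, and put
$$z_p=(\tfrac12-s)p+J_ny_p(\xi).$$
By \eqref{limit} and the hypothesis on $\varphi$, for each edge $pq$ the function $\|z_p-z_q\|-1$ converges to $\xi_{pq}$ uniformly in $\xi$ as $n\to\infty$. For large $n$ the Poincar\'e--Miranda theorem gives $\xi$ such that $\|z_p-z_q\|=1$ for all edges $pq$. Also $\|z_p-p/2\|\leq s+2\sqrt2s\leq\eta$, so $z_p\in D$. Thus every proper colouring of $D$ induces a proper colouring of $G$.
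\end{proof}

We can now prove a statement from which both Theorem \ref{main} and Theorem \ref{general} will follow.

\begin{proposition}\label{rigid}
Let $X$ be as in Theorem \ref{main} and let $E$ be a separable infinite dimensional normed space. Suppose that there is a set $U\subseteq S_E$ such that
\begin{enumerate}[(a)]
\item for all $u,u'\in U$ and $m\in\N$ there is an $m$-dimensional subspace $F\subseteq E$ such that $\|y+u\|<2$ and $\|y+u'\|<2$ for every $y\in S_F$;
\item $U$ generates $E$ as an additive group.
\end{enumerate}
Then every map $f:E\to X$ which preserves distance one is an affine isometry.
\end{proposition}

\begin{proof}
Fix $J_n$ and $\varphi$ as in Lemma \ref{type}.

\begin{claim}\label{short}
If $\|z-z'\|\leq1$, then $\|f(z)-f(z')\|\leq1$. Consequently $\|f(z)-f(z')\|\leq\|z-z'\|+1$ for all $z,z'\in E$.
\end{claim}

\noindent{\it Proof of the Claim.}
We may assume that $0<\|z-z'\|<1$. For $h=(z-z')/2$ we have $\varphi(h,1/2)\leq\|h\|+1/2<1$. By Lemma \ref{spheres} with $R=1$, and a translation, the set $D$ of points at distance one from both $z$ and $z'$ satisfies $\chi(D)=\infty$. Both $f(z)$ and $f(z')$ belong to $Z(D)$, so Lemma \ref{centre} gives the first statement. For the second one, divide the segment $[z,z']$ into pieces of length at most one.

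\begin{claim}\label{sum}
$\varphi(v,s)=\|v\|+|s|$ for all $v\in E$ and $s\in\R$.
\end{claim}

\noindent{\it Proof of the Claim.}
If a seminorm is additive on a pair of vectors, then it is additive on all their nonnegative multiples. So it is enough to show that $\varphi(u/2,1/2)=1$ for every $u\in S_E$.

Suppose instead that $\varphi(u/2,1/2)<R<1$. Take $j\in\N$ with $1/j\leq1-R$. As $S_E$ is connected, there is $u'\in S_E$ with $\|u-u'\|=1/j$. Let $z\in E$ be arbitrary and let $D$ be the set of points at distance $R$ from both $z$ and $z+u$. By Lemma \ref{spheres} we have $\chi(D)=\infty$. Each of the points $z$, $z+u$, $z+u'$ is within distance one of all points of $D$, so by Claim \ref{short} their images belong to $Z(D)$. By Lemma \ref{centre} the pairs $f(z),f(z+u)$ and $f(z),f(z+u')$ have the same midpoint, that is, $f(z+u)=f(z+u')$.

Since $z$ was arbitrary, $u-u'$ is a period of $f$. Then so is the unit vector $j(u-u')$, which is impossible for a map preserving distance one.

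\begin{claim}\label{equation}
For all $a,b\in\frac12U$ and $z\in E$ we have
$$f(z+a)+f(z-a)=f(z+b)+f(z-b).$$
\end{claim}

\noindent{\it Proof of the Claim.}
Let $D$ be the set of points within distance one of each of $a,-a,b,-b$. Given $m$, take $F$ as in (a) for $2a$ and $2b$. On the compact symmetric set $\frac12S_F$ the distances to these four points are less than one. So $D$ includes the $\eta$-neighbourhood of $\frac12S_F$ for some $\eta>0$, and $\chi(D)>m$ by Claim \ref{sum} and Lemma \ref{borsuk}. Hence $\chi(z+D)=\infty$.

By Claim \ref{short} the four points $f(z\pm a)$, $f(z\pm b)$ belong to $Z(z+D)$. They form two pairs at distance one, and Lemma \ref{centre} says that these pairs have the same midpoint.

\begin{claim}\label{jensen}
$f(z+v)+f(z-v)=2f(z)$ for all $z,v\in E$.
\end{claim}

\noindent{\it Proof of the Claim.}
For $v\in E$ let $\sigma_v$ act on functions $g:E\to X$ by $(\sigma_vg)(z)=g(z+v)$. These operators generate a commutative ring $\mathcal R$ with unit $\sigma_0=1$, and $I=\{\omega\in\mathcal R:\omega f=0\}$ is an ideal. By Claim \ref{equation}, for $a,b\in\frac12U$ we have
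\begin{equation}\label{factor}
(\sigma_b-\sigma_a)(\sigma_b-\sigma_{-a})=\sigma_b(\sigma_b+\sigma_{-b}-\sigma_a-\sigma_{-a})\in I.
\end{equation}

Let $P\supseteq I$ be a prime ideal and let $\pi(v)$ be the class of $\sigma_v$ in the integral domain $\mathcal R/P$. Then $\pi$ is a homomorphism from $E$ into the group of units of $\mathcal R/P$. Fix $a\in\frac12U$. By \eqref{factor}, for every $b\in\frac12U$ the element $\pi(b)$ equals $\pi(a)$ or $\pi(a)^{-1}$. By (b) the set $\frac12U$ generates $E$, so the group $\pi[E]$ is cyclic. It is also divisible, being an image of $E$, and so it is trivial.

Thus for each $v\in E$ the element $\sigma_v-1$ belongs to all prime ideals containing $I$. The intersection of these ideals is the radical of $I$, so $(\sigma_v-1)^Nf=0$ for some $N$. This means that for each $z$ the sequence $(f(z+kv))_{k\in\Z}$ is a polynomial in $k$ with coefficients in $X$. By Claim \ref{short} it grows at most linearly, so its degree is at most one. This proves the claim.

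\medskip

By Claim \ref{jensen} the map $L=f-f(0)$ is additive. By Claim \ref{short} it is bounded on the unit ball, so it is continuous and linear. Finally $\|Lu\|=1$ for every $u\in S_E$, so $L$ is an isometry.
\end{proof}

\noindent{\bf Theorem \ref{main}.} {\it Let $X$ be a separable, strictly convex and asymptotically additive Banach space and let $E$ be an infinite dimensional strictly convex normed space. Then every map $f:E\to X$ which preserves distance one is an affine isometry.}

\begin{proof}
Any two points of $E$ lie in a separable infinite dimensional subspace, so we may assume that $E$ is separable. We apply Proposition \ref{rigid} with $U=S_E$. By strict convexity, (a) holds for every $F$ which contains neither $u$ nor $u'$. If $0<\|v\|\leq2$, then on the connected set $S_E$ the function $u\mapsto\|u-v\|$ takes the values $|1-\|v\||\leq1$ and $1+\|v\|>1$, and so it takes the value one. Hence $v$ is a difference of two unit vectors, which gives (b).
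\end{proof}

Corollary \ref{existence} follows from Theorem \ref{main} and Lemma \ref{examples}, since every subspace $E$ of $X$ is strictly convex and a map from $E$ into $E$ is also a map into $X$.

\section{Maps defined on arbitrary Banach spaces}

Without strict convexity, condition (a) of Proposition \ref{rigid} may fail for the whole sphere. In this section we show that in a separable Banach space the smooth points can be used instead.

\medskip

\noindent{\bf Theorem \ref{general}.} {\it Let $X$ be an infinite dimensional, separable, strictly convex and asymptotically additive Banach space and let $E\neq\{0\}$ be a Banach space. Then all maps $f:E\to X$ which preserve distance one are affine isometries if and only if $E$ is infinite dimensional.}

\begin{proof}
First let $E$ be finite dimensional. Identify it with $\R^d$ so that the cube $[0,1]^d$ has diameter less than one. Choose $K\in\N$ such that points at distance one differ by less than $K-1$ in each coordinate. Colour each point by the integer parts of its coordinates modulo $K$. Two points of the same colour at distance one would lie in the same translate of the cube, so the colouring is proper. By \cite{brass, dekster} every infinite dimensional normed space contains arbitrarily large finite equilateral sets. Sending the colour classes to $K^d$ points of $X$ at mutual distances one, we get a map with finite range which preserves distance one.

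Now let $E$ be infinite dimensional. Passing to closed subspaces, we may assume that it is separable. Let $U$ be the set of those $u\in S_E$ for which there is exactly one norm one functional $u^*$ with $u^*(u)=1$. By Mazur's theorem (see \cite{phelps}), $U$ is a dense $G_\delta$ subset of $S_E$. We will verify the conditions of Proposition \ref{rigid}. Note that
\begin{equation}\label{smooth}
\|u\pm y\|<2\quad\text{whenever }u\in U,\ y\in S_E\text{ and }u^*(y)=0.
\end{equation}
Otherwise a functional norming $u\pm y$ would take the value one at both $u$ and $\pm y$, and so it would be a second functional norming $u$. Thus (a) holds for every $F\subseteq\ker u^*\cap\ker (u')^*$.

\begin{claim}\label{category}
The set $U-U$ is not meagre in $E$.
\end{claim}

\noindent{\it Proof of the Claim.}
Suppose that $U-U$ is covered by closed nowhere dense sets $C_n$, $n\in\N$. The set
$$W=\{(u,u')\in S_E\times S_E:\|u+u'\|<2,\ \|u-u'\|<2\}$$
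is open in $S_E\times S_E$ and is nonempty by \eqref{smooth}. The closed sets $\{(y,y')\in S_E\times S_E:y-y'\in C_n\}$ cover the dense $G_\delta$ set $U\times U$. By the Baire category theorem there are $(u,u')\in W$, $n\in\N$ and $r>0$ such that
\begin{equation}\label{box}
y-y'\in C_n\quad\text{for all }y,y'\in S_E\text{ with }\|y-u\|<r,\ \|y'-u'\|<r.
\end{equation}

For $|t|\leq1/2$ put $\nu(t)=\|u+tu'\|$ and $y(t)=(u+tu')/\nu(t)$, and let $v_0=u-u'$. For $t\neq0$ we have $\nu(t)<1+|t|$ because $(u,u')\in W$, and hence $\nu(t)\geq2-\nu(-t)>1-|t|$. So $|1-\nu(t)|<|t|$ and $\nu(t)+t>0$. From the identity
$$y(t)-v_0=\Big(1+\frac{t}{\nu(t)}\Big)u'+\frac{1-\nu(t)}{\nu(t)}\,u$$
we see that $\|y(t)-v_0\|-1$ has the sign of $t$.

Fix $t_0\in(0,1/2]$ such that $\|y(t)-u\|<r/2$ for $|t|\leq t_0$. All $v$ in some neighbourhood of $v_0$ satisfy $\|v-v_0\|<r/2$ and
$$\|y(-t_0)-v\|<1<\|y(t_0)-v\|.$$
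For each such $v$ there is $t\in(-t_0,t_0)$ for which $y'=y(t)-v$ has norm one. Then $\|y'-u'\|\leq\|y(t)-u\|+\|v-v_0\|<r$, so $v\in C_n$ by \eqref{box}. Hence $C_n$ has an interior point, and this contradiction proves the claim.

\medskip

The set $U-U$ is analytic, so it has the Baire property (\cite[21.6]{kechris}). By Pettis's theorem (\cite[9.9]{kechris}), if a nonmeagre set $H\subseteq E$ has the Baire property, then $H-H$ is a neighbourhood of zero. So by Claim \ref{category} the group generated by $U$ includes a ball around zero and is equal to $E$. This is condition (b), and Proposition \ref{rigid} completes the proof.
\end{proof}

\begin{remark}
Neither strict convexity nor asymptotic additivity of $X$ can be dropped from Theorem \ref{general}. The space $\ell_1$ is asymptotically additive, the space $\ell_2$ is strictly convex, and both contain infinite equilateral sets. On the other hand, multiplying $T$ in Lemma \ref{examples} by a small constant gives norms with the Beckman--Quarles property which are arbitrarily close to the usual norm of $\ell_1$. For $1<p<\infty$ the Bergman space $A^p(\D)$ is separable and uniformly smooth, so it contains an infinite equilateral set by \cite{foss}. Thus for $1\leq p<\infty$ the space $A^p(\D)$ has the Beckman--Quarles property if and only if $p=1$.
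\end{remark}

\begin{remark}\label{not-enough}
A separable Banach space without infinite equilateral sets may fail the Beckman--Quarles property. Let $X=A^1(\D)$, which has no such sets by Corollary \ref{existence} and the obstruction described in the introduction. Consider $\R\times X$ with the norm $\max\{|t|,\|x\|\}$. An infinite equilateral set in this space would have an infinite subset whose first coordinates differ by less than the common distance, and the second coordinates of this subset would form an infinite equilateral set in $X$. However, the map $(t,x)\mapsto(\lfloor t\rfloor,x)$ preserves distance one and is not an isometry.
\end{remark}

\begin{remark}
The rigidity in Corollary \ref{existence} cannot be detected by finite configurations. By \cite{brass, dekster} any finite subset of $X$ can be mapped injectively onto a subset of $X$ with all mutual distances one. Such a map preserves distance one and no other positive distance. This is why the proof uses sets of infinite chromatic number.
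\end{remark}

\end{document}
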